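\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\re}{\operatorname{Re}}

\title{Worst-case population recovery in the absence of long repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{population recovery} with insertions and deletions, the goal is to learn an unknown distribution on $s$ strings in $\zo^n$. Each sample is a draw from the distribution that has been corrupted by random insertions and deletions. The problem has an efficient solution when the $s$ strings are independent and uniformly random. For worst-case strings the number of samples must grow exponentially with $s$.

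We show that this exponential cost arises only when the strings contain long repetitions. Suppose that no string in the support contains $h$ consecutive copies of a nonempty substring. Then, for any constant insertion and deletion rates,
\[
\exp\big(h\cdot(\log n)^{O(\log\log n)}\cdot\log^8(2s)\big)/\eps^2
\]
samples suffice to learn the distribution to total variation distance $\eps$. The strings may otherwise be chosen adversarially and may be arbitrarily close to one another. For example, any distribution on $\mathrm{poly}(n)$ cube-free strings can be learned from $\exp(n^{o(1)})$ samples, whereas earlier worst-case bounds are exponential in $s$. A lower bound of $\exp(\Omega(\min\{h,s,n\}))$ shows that the dependence on $h$ is nearly optimal.
\end{abstract}

\section{Introduction}

\noindent{\bf Background: Trace reconstruction.}
A \emph{trace} of a string $x\in\zo^n$ is obtained by inserting random bits into $x$ and then deleting each bit with some fixed probability. Trace reconstruction \cite{BKKM04} asks how many independent traces are needed to recover $x$. For uniformly random $x$, $\exp(O(\log^{1/3}n))$ traces suffice \cite{HPP18}, improving on \cite{PZ17}. For worst-case $x$, the bound $\exp(O(n^{1/3}))$ of \cite{DOS17,NP17} was lowered to $\exp(\tilde O(n^{1/5}))$ for the deletion channel by Chase \cite{Cha21}. Burudgunte, Valiant and Wang \cite{BVW26} recently proved a quasipolynomial bound for that channel. Subsequent work sharpened their bound \cite{OAI26a}, obtained quasipolynomial running time \cite{OAI26b}, and ruled out polynomial sample complexity \cite{OAI26c}.

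\medskip
\noindent{\bf From one string to many: Population recovery.}
A \emph{population} of size $s$ is a probability distribution $\calD$ supported on at most $s$ strings in $\zo^n$. In population recovery each sample is a trace of a fresh draw from $\calD$, and the learner is not told which string was drawn. This problem was first studied for erasures and bit flips \cite{DRWY12,MS13,WY16}.

For the deletion channel, Ban, Chen, Freilich, Servedio and Sinha \cite{BCFSS19} gave an upper bound that is doubly exponential in $s$. They also showed that $n^{\Omega(s)}$ traces are necessary when $s\le n^{0.49}$. Narayanan \cite{Nar21} improved the upper bound to $\exp(\tilde O(n^{1/3})s^2)$. The theorem of \cite{BVW26} readily gives $\exp(\mathrm{poly}(s,\log n))$, as we note in Section~\ref{sec:lower}. All of these bounds are at least exponential in $s$.

Ban, Chen, Servedio and Sinha \cite{BCSS19} showed that the average case is very different. If the $s$ strings are independent and uniform, the traces can be clustered according to their source, and the sample complexity is polynomial in $s$. Clustering needs the strings to be unrelated. It does not apply to a family of variants of one ancestral string, even when each variant on its own looks random.

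This leaves open what separates the two cases. Is a large population hard to learn as soon as its members are chosen adversarially, or only when they have some special structure?

\subsection{Our result: Exponential hardness requires long repetitions}

A string is \emph{$h$-power-free} if it has no substring of the form $v^h$ with $v$ nonempty. A population is $h$-power-free if every string in its support is. This is a mild condition on each string separately. Almost all strings are $O(\log n)$-power-free, and so are highly structured strings such as the prefixes of the Thue--Morse sequence, which are $3$-power-free. Every string in $\zo^n$ is $(n+1)$-power-free.

The channel $\calC_{q,q'}$ in the following theorem is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Fix deletion and insertion rates $q,q'\in[0,1)$. There is an algorithm $A$ with the following property. Let $h\ge2$, $s\ge1$ and $\eps,\delta\in(0,1/2)$, and let $\calD$ be any $h$-power-free population of size $s$ over $\zo^n$. Given $n,s,h,\eps,\delta$ and
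\[
\exp\Big(h\cdot(\log n)^{O(\log\log n)}\cdot\log^8(2s)\Big)\cdot\frac{\log(1/\delta)}{\eps^2}
\]
traces from $\calC_{q,q'}(\calD)$, algorithm $A$ outputs a distribution $\calD'$ such that $d_{\mathrm{TV}}(\calD,\calD')\le\eps$ with probability at least $1-\delta$.
\end{theorem}

The linear dependence on $h$ in the exponent cannot be avoided.

\begin{theorem}\label{thm:lower}
Fix $q\in(0,1)$ and $q'\in[0,1)$, and let $h\ge5$ and $s\ge2$. Learning $h$-power-free populations of size $s$ to distance $1/3$, with success probability $2/3$, requires $\frac13\exp(\Omega(\min\{h,s,n\}))$ traces.
\end{theorem}

Together with \cite{BVW26}, these theorems determine when worst-case population recovery from the deletion channel is possible with $\exp(n^{o(1)})$ traces.

\begin{corollary}\label{cor:dichotomy}
Fix $q\in(0,1)$ and $q'=0$. Let $h=h(n)\ge5$ and $2\le s=s(n)\le\exp(n^{o(1)})$. Then $h$-power-free populations of size $s$ can be learned to distance $1/3$ from $\exp(n^{o(1)})$ traces if and only if $\min\{h,s\}=n^{o(1)}$.
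\end{corollary}

For typical strings a single round of our argument is enough, and the bound becomes quasipolynomial. In contrast with \cite{BCSS19}, the next result holds for \emph{every} choice of support among the typical strings.

\begin{theorem}\label{thm:typical}
Fix $q,q'\in[0,1)$. There is a set $G\subseteq\zo^n$ with $|G|\ge(1-1/n)2^n$ such that every population of size $s$ supported on $G$ can be learned to distance $\eps$, with probability $1-\delta$, from $\exp(O(\log^6n\cdot\log^8(2s)))\cdot\log(1/\delta)/\eps^2$ traces.
\end{theorem}

\noindent{\bf Discussion.}
When $h\le s\le\exp(n^{o(1)})$ and $h\le n$, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the logarithm of the sample complexity up to a factor $n^{o(1)}$. The results fall short of a complete picture in two ways. First, they bound only the number of traces. Unlike the algorithm of \cite{BCSS19}, ours uses exhaustive search and is not efficient. Second, the bound of Theorem~\ref{thm:main} is larger than quasipolynomial, and for $s=1$ and no insertions it is weaker than that of \cite{BVW26}. We do not know whether $(\log n)^{O(\log\log n)}$ can be replaced by $(\log n)^{O(1)}$.

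\subsection{Our techniques}

Given a set $U$ of at most $2s$ strings and a target $x\in U$, we seek a function of one trace whose expectation is $1$ when the source is $x$ and $0$ when the source is any other member of $U$. The direct approach multiplies together one test for each competitor, and this costs an amount exponential in $s$. We use only $O(\log s)$ tests in each product.

Our tests are \emph{locators}. A locator for a string $v$ returns exactly the bit that follows $v$, on every source string that begins with $v$, whatever the rest of that string may be. On other source strings it is only bounded. The proof alternates between two steps.

\begin{itemize}
\item \emph{From locators to isolation.} Arrange $N$ strings in a trie, and assign to each string the product of the locators on its at most $\log N$ light edges. Evaluating these products on the $N$ strings gives a triangular matrix with unit diagonal. Its inverse can have entries exponential in $N$. We show, however, that the pairwise products of its rows express every coordinate vector with coefficients that are only quasipolynomial (Lemma~\ref{lem:squares}).

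\item \emph{From isolation to locators.} A trace lets us move forward $L$ positions in the source with an uncertainty of roughly $\sqrt L$. In a power-free string, the short substrings starting at the possible landing points are all different. Isolating one of them removes the uncertainty. What remains is a locator problem of length roughly $\sqrt L$.
\end{itemize}

The recursion has depth $\log\log n$, and each level costs a factor $O(\log^2n)$ in the exponent.

Several ingredients have antecedents. Estimating generating functions of the source at complex points comes from \cite{DOS17,NP17}, with versions involving several positions in \cite{Cha21,CDLSS21}. The squaring of length scales follows \cite{BVW26}, whose inductive step is different and distinguishes a single pair of strings. Alignment to an already known prefix is central to \cite{PZ17,HPP18}. Identifying a string by logarithmically many minority positions is the idea behind deterministic sampling \cite{Vis91} and partial identification \cite{WY16}. Those methods assume that every position of every string can be tested. Lemma~\ref{lem:squares} lets us work with tests that are valid only after a known prefix. Analytic continuation was used for population recovery in \cite{MS13}.

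\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, use $\log$ for the base-two logarithm, and assume that $n$ is larger than a suitable constant. Implicit constants may depend on $q$ and $q'$. The norm $\|\cdot\|$ of a matrix is its operator norm, and $\sigma_j(\cdot)$ is its $j$th largest singular value.

We use the channel $\calC_{q,q'}$ of \cite{HPP18,BCSS19}. Before each bit of $x$, independently, it inserts $j\ge0$ uniform bits with probability $(1-q')(q')^j$. It then deletes every bit independently with probability $q$. We write $\by\sim\calC_{q,q'}(x)$ for the resulting trace, and $\by\sim\calC_{q,q'}(\calD)$ when $x$ is first drawn from $\calD$. We may assume throughout that $h\le n+1$.

For $\rho>0$ define the closed disc
\[
\Omega_\rho=\{\zeta\in\mathbb C:|\zeta|^2\le\rho\re\zeta\},
\]
which has the segment $[0,\rho]$ as a diameter. A nonzero $\zeta$ lies in $\Omega_\rho$ exactly when $\re(1/\zeta)\ge1/\rho$. By convexity, a sum of at most $T$ elements of $\Omega_\rho$ lies in $\Omega_{T\rho}$.

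\section{Estimating tree statistics from traces}\label{sec:estimate}

This section defines a class of functions of the source string and shows that they can be estimated from traces. The channel plays no other role in the upper bounds.

\subsection{Tree statistics}

A \emph{kernel} is a finitely supported function $K:\mathbb Z_{\ge0}\to[0,1]$. A \emph{term} $\tau$ is a rooted tree in which every vertex $z$ carries a function $\phi_z:\zo\to\zo$, and the edge from each non-root vertex $z$ to its parent $z^-$ carries a kernel $K_z$. Its value on $x\in\zo^n$ at position $t\in[n]$ is
\[
\tau(x,t)=\sum_\pi\ \prod_z\phi_z(x_{\pi(z)})\prod_{z\ne\mathrm{root}}K_z\big(\pi(z)-\pi(z^-)\big).
\]
The sum is over all maps $\pi$ from the vertices to $[n]$ with $\pi(\mathrm{root})=t$ and $\pi(z)\ge\pi(z^-)$ for all non-root $z$. We write $|\tau|$ for the number of edges, and $[b]$ for the one-vertex term with value $\one[x_t=b]$.

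A \emph{statistic} is a finite real linear combination $f=\sum_jc_j\tau_j$ of terms. It has \emph{size} at most $S$ if
\[
|\tau_j|\le S\ \text{ for all }j\qquad\text{and}\qquad\sum_j|c_j|\,n^{|\tau_j|}\le n^S.
\]
It has \emph{reach} at most $R$ if, along every root-to-leaf path of every term, the largest elements of the supports of the kernels sum to at most $R$.

Terms are multiplied by identifying their roots. Attaching a new root above each term of $f$ gives the statistic
\[
(J_Kf)(x,t)=\sum_{g=0}^{n-t}K(g)f(x,t+g).
\]
The following properties are immediate from the definitions.
\begin{enumerate}
\item[(P1)] If $f$ has size at most $S$, then $|f(x,t)|\le n^S$.
\item[(P2)] Under multiplication sizes add, and the reach is at most the larger of the two reaches.
\item[(P3)] Applying $J_K$ adds at most $1$ to the size and at most $\max\operatorname{supp}K$ to the reach.
\item[(P4)] Let $\Gamma\ge0$. A linear combination of statistics of size at most $S$, with coefficients of total absolute value at most $n^\Gamma$, has size at most $S+\Gamma$.
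\item[(P5)] If $f$ has reach at most $R$ and $t+R\le n$, then $f(x,t)$ is a function of the string $x_t\cdots x_{t+R}$ alone.
\end{enumerate}

We use two kinds of kernels. Given $h\ge2$ and $M\ge1$, let $L_0=288hM$.
\begin{itemize}
\item For an integer $0\le a\le L_0$, the \emph{step} $\delta_a$ is the kernel $\delta_a(g)=\one[g=a]$.
\item For integers $L_0<L\le n$ and $0\le a\le L$, the \emph{jump} $K_{L,a}$ is the kernel
\[
K_{L,a}(g)=\exp\Big(-\frac{h(g-a)^2}{2L}\Big)\cdot\one\big[|g-a|\le\sqrt{2ML/h}\,\big].
\]
\end{itemize}
A statistic is \emph{$(h,M)$-admissible} if all of its kernels are steps or jumps. The main result of this section is the following.

\begin{proposition}\label{prop:estimate}
Let $S\ge1$, $2\le h\le n+1$ and $M=10S\ln n$. For every $(h,M)$-admissible statistic $f$ of size at most $S$, there is a function $F:\zo^*\to\mathbb R$ with $|F|\le\exp(O(hS^4\log^2n))$ such that
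\[
\big|\E_{\by\sim\calC_{q,q'}(x)}[F(\by)]-f(x,1)\big|\le n^{-S}\qquad\text{for all }x\in\zo^n.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:estimate}}

We begin with sums over increasing sequences of positions that have exponential weights.

\begin{lemma}\label{lem:chain}
There are constants $\rho_0\in(0,1]$ and $C_0$, depending only on $q$ and $q'$, such that the following holds. Let $k\ge1$, let $\zeta_0,\dots,\zeta_k\in\Omega_{\rho_0}$, and let $\phi_1,\dots,\phi_k:\zo\to\zo$. With $i_0=0$ and $i_{k+1}=n+1$, define
\[
\Phi(x)=\sum_{1\le i_1<\dots<i_k\le n}\ \prod_{j=1}^k\phi_j(x_{i_j})\prod_{j=0}^ke^{-\zeta_j(i_{j+1}-i_j-1)}.
\]
Then there is a function $F:\zo^*\to\mathbb C$ with $|F(y)|\le(C_0|y|)^k$ and $\E_{\by\sim\calC_{q,q'}(x)}[F(\by)]=\Phi(x)$ for all $x\in\zo^n$.
\end{lemma}

\begin{proof}
For $b\in\zo$, let $N_b$ be the upper bidiagonal matrix indexed by $\{0,\dots,k\}$ with $(N_b)_{jj}=e^{-\zeta_j}$ and $(N_b)_{j-1,j}=\phi_j(b)$. Then $\Phi(x)=(N_{x_1}\cdots N_{x_n})_{0,k}$. We use a bar for the average over $b$, and put
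\[
P=(1-q')I+q'\bar N,\qquad B_b=P^{-1}N_b,\qquad W_b=\frac{B_b-qI}{1-q}.
\]
Define $F(y)=(W_{y_1}\cdots W_{y_{|y|}})_{0,k}$.

We first bound $F$. If $\rho_0$ is small, the diagonal entries of $P$ have modulus at least $1/2$. So $P$ is invertible and $|(P^{-1})_{ij}|\le2^{j-i+1}$ for $i\le j$. It follows that $W_b$ is upper triangular, with $|(W_b)_{ij}|\le C_0^{j-i}$ for $i<j$, where $C_0=8/(1-q)$. Its $j$th diagonal entry is $z(\zeta_j)$, where
\[
z(\zeta)=\frac1{1-q}\Big(\frac{e^{-\zeta}}{1-q'+q'e^{-\zeta}}-q\Big)=1-\frac{1-q'}{1-q}\,\zeta+O(|\zeta|^2).
\]
Thus $|z(\zeta)|^2=1-2\frac{1-q'}{1-q}\re\zeta+O(|\zeta|^2)$, which is at most $1$ on $\Omega_{\rho_0}$ if $\rho_0$ is small. The entry $F(y)$ is a sum over at most $|y|^k$ nondecreasing index sequences from $0$ to $k$. Each contributes at most $C_0^k$ in modulus, which gives the stated bound.

The same polynomial bound holds for every entry of the product, and trace lengths have exponential tails. So all expectations below converge absolutely. A bit $b$ that is subject to deletion contributes the expected factor $qI+(1-q)W_b=B_b$, and an inserted bit contributes $\bar B$. Since $I-q'\bar B=(1-q')P^{-1}$, a source bit $b$ and the bits inserted before it together contribute
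\[
\sum_{j\ge0}(1-q')(q'\bar B)^jB_b=(1-q')(I-q'\bar B)^{-1}B_b=PB_b=N_b.
\]
Different source bits are treated independently, so $\E[F(\by)]=(N_{x_1}\cdots N_{x_n})_{0,k}$.
\end{proof}

The next lemma says that steps and jumps are close to mixtures of exponentials with very small exponents. Its proof is given in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
Let $2\le h\le n+1$, $M\ge\ln n$ and $0<\rho\le1$. For every step or jump $K$, there is a complex measure $\mu$ on $\Omega_\rho$, of total variation at most $\exp(O(hM^2/\rho))$, such that
\[
\Big|K(g)-\int e^{-\zeta g}\,d\mu(\zeta)\Big|\le11e^{-M}\qquad\text{for all integers }g\ge0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Let $\rho=\rho_0/(S+1)$. For each term $\tau$ of $f$ write
\[
\tau(x,1)=\sum_{t\in[n]}\delta_0(t-1)\,\tau(x,t).
\]
This is a sum over at most $n^{|\tau|+1}$ placements of the vertices, and each summand involves at most $S+1$ kernels. Replace every kernel by its approximation from Lemma~\ref{lem:kernel}. Each summand changes by at most $(1+11e^{-M})^{S+1}-1\le22(S+1)e^{-M}$. Hence $f(x,1)$ changes by at most
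\[
22(S+1)\,n^{S+1}e^{-M}\le n^{-S}/2.
\]
Call the resulting function $\tilde f(x)$.

Consider a term in which every kernel, including the initial $\delta_0$, has been replaced by a single exponential $e^{-\zeta g}$ with $\zeta\in\Omega_\rho$. Split its sum according to the relative order of the positions of the vertices, allowing ties. There are at most $(S+1)^{S+1}$ orders. Fix one, and let $i_1<\dots<i_k$ be the distinct positions, so that the root is at $i_1$.

The initial kernel contributes a factor $e^{-\zeta(i_1-1)}$. The other kernels together contribute $\prod_{j=1}^{k-1}e^{-\xi_j(i_{j+1}-i_j)}$, where $\xi_j\in\Omega_{\rho_0}$ is the sum of the exponents of the edges that span the $j$th gap. The sum for this order is therefore a function $\Phi$ as in Lemma~\ref{lem:chain}, with $\zeta_k=0$, multiplied by a constant of modulus at most $1$.

Now sum the estimators from Lemma~\ref{lem:chain} over the orders, integrate against the measures from Lemma~\ref{lem:kernel}, and sum over the terms. This gives a function $F_0$ with $\E[F_0(\by)]=\tilde f(x)$ and
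\[
|F_0(y)|\le n^S\cdot\exp\big(O(hM^2(S+1)/\rho)\big)\cdot\big(C_0(S+1)(|y|+1)\big)^{S+1}.
\]
The length $|\by|$ is at most a sum of $n$ geometric random variables, so $\E[(|\by|+1)^{2S+2}]\le(O(nS))^{2S+2}$. Hence $\E[|F_0(\by)|^2]\le V$ for some $V=\exp(O(hS^4\log^2n))$ that does not depend on $x$. Let $F$ be $\re F_0$ clipped to the interval $[-2n^SV,\,2n^SV]$. Clipping changes the expectation by at most $V/(2n^SV)=n^{-S}/2$, and the proposition follows.
\end{proof}

\section{The core locating result}\label{sec:core}

This section constructs a small statistic that reads the bit following a known power-free string.

\begin{theorem}\label{thm:locator}
There is a quantity $S^*=(\log n)^{O(\log\log n)}$, depending only on $n$, such that the following holds for all $h\ge2$ and $M\ge1$. For every $h$-power-free string $v$ of length $L<n$ and every $b\in\zo$, there is an $(h,M)$-admissible statistic $\Lambda_{v,b}$, of size at most $S^*$ and reach at most $2L$, such that
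\[
\Lambda_{v,b}(x,t)=\one[x_{t+L}=b]
\]
whenever $x\in\zo^n$, $t+L\le n$ and $x_t\cdots x_{t+L-1}=v$.
\end{theorem}

We call $\Lambda_{v,b}$ a \emph{locator}. Nothing is assumed about the bits of $x$ outside the occurrence of $v$.

\subsection{Isolating one string among many}

We need the following lemma from linear algebra.

\begin{lemma}\label{lem:squares}
Let $A$ be an $N\times N$ real triangular matrix with unit diagonal and entries of absolute value at most $B$. For every $i\in[N]$ there are real numbers $c_{jk}$ with $\sum_{j,k}|c_{jk}|\le(2NB)^{O(\log2N)}$ such that
\[
\sum_{j,k}c_{jk}A_{jl}A_{kl}=\one[l=i]\qquad\text{for all }l\in[N].
\]
\end{lemma}

\begin{proof}
Let $\kappa=(2NB)^2$, so that $\kappa\ge4$ and every submatrix of $A$ has norm at most $\sqrt\kappa$. For $\alpha\in\mathbb R^N$ put
\[
X(\alpha)=A\operatorname{diag}(\alpha)A^{\mathsf T}.
\]
Let $a_1\ge\dots\ge a_N$ be the absolute values of the entries of $\alpha$, and set $a_j=0$ for $j>N$. We claim that for every $m\ge1$, with $u=\lfloor m/2\rfloor$,
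\begin{equation}\label{eq:rec}
a_m\le\kappa\|X(\alpha)\|+\kappa^2a_{m+u+1}.
\end{equation}

To prove this we may assume that $a_m>0$. Let $I$ be the set of indices of the $m$ largest entries of $\alpha$ in absolute value. The principal submatrix of $X(\alpha)$ on $I$ is
\[
X(\alpha)_{I,I}=\sum_l\alpha_lA_{I,l}A_{I,l}^{\mathsf T}=Y+R+E.
\]
Here $Y$ collects the indices $l\in I$, $R$ collects the next $u$ largest indices (or all that remain, if there are fewer), and $E$ collects the rest. Thus $R$ has rank at most $u$, and $\|E\|\le\kappa a_{m+u+1}$. It follows that
\[
\sigma_{u+1}(Y)\le\|Y+R\|\le\|X(\alpha)\|+\kappa a_{m+u+1}.
\]
On the other hand, $Y=A_{I,I}\operatorname{diag}(\alpha_I)A_{I,I}^{\mathsf T}$, and $A_{I,I}$ is triangular with unit diagonal. So $|\det Y|=a_1\cdots a_m$, and $\sigma_j(Y)\le\kappa a_j$ for every $j$. Therefore
\[
a_1\cdots a_m=\prod_{j\le m}\sigma_j(Y)\le\kappa^u\,a_1\cdots a_u\cdot\sigma_{u+1}(Y)^{m-u}.
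\]
Since $u\le m-u$, this gives $\sigma_{u+1}(Y)\ge a_m/\kappa$. Comparing the two bounds on $\sigma_{u+1}(Y)$ proves \eqref{eq:rec}.

Now apply \eqref{eq:rec} repeatedly, starting from $m=1$. Since $m+u+1\ge3m/2$, the index exceeds $N$ after at most $r=\lfloor\log_{3/2}N\rfloor+1$ steps. Hence
\[
\max_l|\alpha_l|\le\kappa^{2r}\|X(\alpha)\|\le N\kappa^{2r}\max_{j,k}|X(\alpha)_{jk}|.
\]
So $X(\alpha)\mapsto\alpha_i$ is a well-defined linear functional on the subspace $\{X(\alpha):\alpha\in\mathbb R^N\}$, of norm at most $N\kappa^{2r}$ with respect to the maximum-entry norm. By the Hahn--Banach theorem it extends to a functional $X\mapsto\sum c_{jk}X_{jk}$ with $\sum|c_{jk}|\le N\kappa^{2r}$. Taking $\alpha$ to be the $l$th coordinate vector gives the lemma.
\end{proof}

\begin{lemma}\label{lem:isolate}
Let $w^1,\dots,w^N$ be distinct strings of equal length, and suppose that $w^j$ occurs in $x^j\in\zo^n$ starting at position $t_j$. Let $S\ge1$. Suppose that for every proper prefix $v$ of any of the $w^j$ and every $b\in\zo$ there is an $(h,M)$-admissible statistic $\Lambda_{v,b}$, of size at most $S$ and reach at most $R$, such that
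\[
\Lambda_{v,b}(x^j,t_j)=\one[vb\text{ is a prefix of }w^j]\quad\text{for all $j$ such that $v$ is a prefix of }w^j.
\]
Then for every $i\in[N]$ there is an $(h,M)$-admissible statistic $f$, of size $O(S\log^2(2N))$ and reach at most $R$, such that $f(x^j,t_j)=\one[j=i]$ for all $j\in[N]$.
\end{lemma}

\begin{proof}
Form the trie of $w^1,\dots,w^N$. At each node $v$ with two children, choose a child $vb$ that lies above at most half of the strings below $v$, and call the edge $(v,b)$ \emph{light}. Every root-to-leaf path has at most $\log N$ light edges. Renumber the strings in depth-first order, always exploring a light edge after its sibling. Define
\[
f_j=\prod_{(v,b)\text{ light on the path to }w^j}\Lambda_{v,b},\qquad A_{jl}=f_j(x^l,t_l).
\]

Every factor of $f_j$ equals $1$ at $(x^j,t_j)$, so $A_{jj}=1$. Suppose that $l<j$, and let $v$ be the longest common prefix of $w^l$ and $w^j$. The path to $w^j$ leaves $v$ along a light edge $(v,b)$. The string $w^l$ has prefix $v$ but not $vb$, so $\Lambda_{v,b}(x^l,t_l)=0$ and $A_{jl}=0$. Thus $A$ is triangular with unit diagonal.

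By (P1) and (P2), each $f_j$ has size at most $S\log N$, and the entries of $A$ are bounded by $B=n^{S\log N}$. Take $f=\sum_{j,k}c_{jk}f_jf_k$, with the coefficients given by Lemma~\ref{lem:squares}. Their total absolute value is $n^{O(S\log^2(2N))}$, so the bounds on size and reach follow from (P2) and (P4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:locator}}

Let $L_1=72hM$, so that $L_0=4L_1$. We prove by induction on $j\ge1$ that locators of size at most $S_j$ and reach at most $2L$ exist for all lengths $L<n$ with $L\le L_1\cdot2^{2^j}$. Here $S_1=1$ and $S_{j+1}=C\,S_j\log^2n$ for a sufficiently large absolute constant $C$. Taking $j=\lceil\log\log n\rceil$ covers all $L<n$ and proves the theorem.

If $L\le L_0$, take $\Lambda_{v,b}=J_{\delta_L}[b]$, which has size at most $1$ and reach $L$. In particular this settles the case $j=1$.

Now let $L_0<L\le L_1\cdot2^{2^{j+1}}$, and set
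\[
\Delta=\big\lfloor\sqrt{2ML/h}\big\rfloor,\qquad\ell=2h\Delta,\qquad L'=3\ell,\qquad a=L-L'.
\]
Then $1\le\Delta\le\ell$ and $L'\le\sqrt{L_1L}$. The last inequality gives both $L'\le L_1\cdot2^{2^j}$ and $L'<L/2$. In particular $L'+\Delta\le4\ell\le L$, so $a-\Delta\ge0$. The support of the jump $K_{L,a}$ is the set of offsets
\[
\mathcal G=\{a-\Delta,\dots,a+\Delta\}.
\]

\medskip
\noindent{\bf The landing points can be told apart.}
For $g\in\mathcal G$, let $w^g=v_{g+1}\cdots v_{g+\ell}$. This is a substring of $v$ because $a+\Delta+\ell\le L$. Suppose that $w^g=w^{g'}$ for some $g<g'$ in $\mathcal G$. Then $v_{g+1}\cdots v_{g'+\ell}$ has period $g'-g\le2\Delta$ and length at least $\ell\ge h(g'-g)$. This contradicts the assumption that $v$ is $h$-power-free. So the strings $w^g$ are distinct.

\medskip
\noindent{\bf Isolating the central landing point.}
Fix any $x^0\in\zo^n$ that begins with $v$. The proper prefixes of the $w^g$ are $h$-power-free and shorter than $\ell$. By induction they have locators of size at most $S_j$ and reach at most $2\ell-2$. Apply Lemma~\ref{lem:isolate} to the occurrences of the $w^g$ in $x^0$ at the positions $1+g$. Since $|\mathcal G|\le n$, we obtain a statistic $f$, of size $O(S_j\log^2n)$ and reach at most $2\ell-2$, such that $f(x^0,1+g)=\one[g=a]$ for all $g\in\mathcal G$.

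We have $a+\Delta+2\ell-2\le L-1$, so these evaluations of $f$ read only bits of $v$. By (P5), whenever $v$ occurs in a string $x\in\zo^n$ starting at position $t$,
\begin{equation}\label{eq:land}
f(x,t+g)=\one[g=a]\qquad\text{for all }g\in\mathcal G.
\end{equation}

\medskip
\noindent{\bf The locator.}
Let $v'$ be the suffix of $v$ of length $L'$. By induction it has a locator $\Lambda_{v',b}$ of size at most $S_j$ and reach at most $2L'$. Define
\[
\Lambda_{v,b}=J_{K_{L,a}}\big(f\cdot\Lambda_{v',b}\big).
\]
Suppose that $v$ occurs in $x$ starting at $t$, with $t+L\le n$. By \eqref{eq:land}, only the offset $g=a$ contributes to $\Lambda_{v,b}(x,t)$. Also $K_{L,a}(a)=1$, and $v'$ occurs in $x$ starting at $t+a$. Hence
\[
\Lambda_{v,b}(x,t)=\Lambda_{v',b}(x,t+a)=\one[x_{t+L}=b].
\]
By (P2) and (P3), the size of $\Lambda_{v,b}$ is at most $O(S_j\log^2n)+S_j+1\le S_{j+1}$. Its reach is at most $a+\Delta+2L'=L+L'+\Delta\le2L$. This completes the induction. \qed

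\section{Putting the pieces together: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Learning from isolating functions}

We first record that isolating functions suffice for learning. Let $\mathcal X\subseteq\zo^n$. Say that $\mathcal X$ has \emph{$(s,B)$-isolating functions} if, for every $U\subseteq\mathcal X$ with $|U|\le2s$ and every $x\in U$, there is a function $F_{U,x}:\zo^*\to[-B,B]$ such that
\begin{equation}\label{eq:iso}
\Big|\E_{\by\sim\calC_{q,q'}(x')}[F_{U,x}(\by)]-\one[x'=x]\Big|\le\frac1{4s}\qquad\text{for all }x'\in U.
\end{equation}
Given such functions, algorithm $A$ proceeds as in Figure~\ref{fig:main}.

\begin{figure}[ht]
\begin{framed}
\noindent{\bf Algorithm $A$}\\
{\bf Input:} $s,\eps,\delta$, and access to $\calC_{q,q'}(\calD)$ for a population $\calD$ of size $s$ supported on $\mathcal X$.\\
{\bf Output:} A population $\calD'$, or ``fail.''
\begin{enumerate}
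\item Draw $T=\Theta\big(B^2s^2(sn+\log(1/\delta))/\eps^2\big)$ traces.
\item For every pair $(U,x)$, compute the empirical mean $\widehat F_{U,x}$ of $F_{U,x}$ on these traces.
\item Output any population $\calD'$ of size $s$ supported on $\mathcal X$ such that
\[
\big|\E_{\by\sim\calC_{q,q'}(\calD')}[F_{U,x}(\by)]-\widehat F_{U,x}\big|\le\eps/(8s)\qquad\text{for all pairs }(U,x).
\]
If there is none, output ``fail.''
\end{enumerate}
\end{framed}
\caption{The learning algorithm.}\label{fig:main}
\end{figure}

\begin{lemma}\label{lem:learn}
If $\mathcal X$ has $(s,B)$-isolating functions, then with probability at least $1-\delta$ algorithm $A$ outputs a population $\calD'$ with $d_{\mathrm{TV}}(\calD,\calD')\le\eps$.
\end{lemma}

\begin{proof}
There are $2^{O(sn)}$ pairs $(U,x)$. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ the true population $\calD$ satisfies the condition in Step~3. Assume that it does. Then the algorithm outputs some $\calD'$.

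Let $U$ be the union of the supports of $\calD$ and $\calD'$. For $x\in U$, the expectations of $F_{U,x}$ under the two trace distributions differ by at most $\eps/(4s)$. So \eqref{eq:iso} gives
\[
|\calD(x)-\calD'(x)|\le\frac{\eps}{4s}+\frac{\|\calD-\calD'\|_1}{4s}.
\]
Summing over the at most $2s$ strings of $U$ yields $\|\calD-\calD'\|_1\le\eps$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:typical}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal X$ be the set of $h$-power-free strings in $\zo^n$. Let $S=C\,S^*\log^2(4s)$ for a sufficiently large constant $C$, and let $M=10S\ln n$. These choices are not circular, since $S^*$ does not depend on $M$.

Fix $U\subseteq\mathcal X$ with $|U|\le2s$, and fix $x\in U$. Theorem~\ref{thm:locator} gives locators for all proper prefixes of the strings in $U$. Apply Lemma~\ref{lem:isolate} to the strings of $U$, each regarded as occurring in itself at position $1$. This gives an $(h,M)$-admissible statistic $f$ of size at most $S$ with $f(x',1)=\one[x'=x]$ for all $x'\in U$.

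Since $n^{-S}\le1/(4s)$, Proposition~\ref{prop:estimate} turns $f$ into a function $F_{U,x}$ that satisfies \eqref{eq:iso} and is bounded by
\[
B=\exp(O(hS^4\log^2n))=\exp\Big(h\cdot(\log n)^{O(\log\log n)}\cdot\log^8(2s)\Big).
\]
The theorem follows from Lemma~\ref{lem:learn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $\ell=\lceil3\log n\rceil$, and let $G$ be the set of strings in which no substring of length $\ell$ occurs twice. In a uniform string, the length-$\ell$ substrings at two given distinct positions agree with probability $2^{-\ell}$. A union bound gives $|G|\ge(1-1/n)2^n$.

Let $S=C\ell\log^2(4s)$ and $M=10S\ln n$, and use $(2,M)$-admissible kernels. Note that $\ell\le L_0$. Let $v$ be a string of length $L<n$. If $L\le L_0$, put $\Lambda_{v,b}=J_{\delta_L}[b]$. Otherwise let $a=L-\ell$ and put
\[
\Lambda_{v,b}=J_{K_{L,a}}\Big(J_{\delta_\ell}[b]\cdot\prod_{i=0}^{\ell-1}J_{\delta_i}[v_{a+i+1}]\Big).
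\]
This statistic has size at most $\ell+2$. If $x\in G$ begins with $v$, then the last $\ell$ bits of $v$ occur in $x$ only at offset $a$, so $\Lambda_{v,b}(x,1)=\one[x_{L+1}=b]$. These statistics therefore satisfy the hypothesis of Lemma~\ref{lem:isolate} for any $U\subseteq G$. The preceding proof now applies with $B=\exp(O(S^4\log^2n))=\exp(O(\log^6n\cdot\log^8(2s)))$.
\end{proof}

\section{The lower bound and the threshold}\label{sec:lower}

The lower bound uses binomial weights on translates of a single $1$, in the spirit of \cite{BCFSS19}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\min\{h-4,s-1,n-1\}\ge1$. Let $z$ be the prefix of length $n-m-1$ of the Thue--Morse sequence, which is $3$-power-free \cite{Thu12}. For $0\le j\le m$ define
\[
x^j=0^j\,1\,0^{m-j}\,z.
\]
If $x^j$ contained $v^h$, then the part of this substring inside $z$ would have period $|v|$ and length at least $h|v|-(m+1)\ge3|v|$, which is impossible. So each $x^j$ is $h$-power-free.

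Let $\calD_0$ give weight $2^{1-m}\binom mj$ to $x^j$ for each even $j$, and let $\calD_1$ do the same for each odd $j$. These are populations of size $s$ with disjoint supports.

Regard trace distributions as elements of $\ell^1(\zo^*)$, with the convolution $*$ induced by concatenation. Let $Z$, $O$ and $Q$ be the trace distributions of the strings $0$, $1$ and $z$. Let $\mathsf L$ and $\mathsf R$ be the operators of left and right convolution by $Z$. These operators commute, so
\[
\calC_{q,q'}(\calD_0)-\calC_{q,q'}(\calD_1)=2^{1-m}\big((\mathsf R-\mathsf L)^mO\big)*Q.
\]
The distribution $Z$ gives the empty string probability $\beta=q(1-q')/(1-qq')>0$. This part of $Z$ cancels in $\mathsf R-\mathsf L$, which therefore has norm at most $2(1-\beta)$ on $\ell^1$. So the two trace distributions are within total variation distance $(1-\beta)^m$. A learner with accuracy $1/3$ and success probability $2/3$ distinguishes them with advantage $1/3$, and hence needs at least $\frac13(1-\beta)^{-m}$ traces.
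\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Necessity follows from Theorem~\ref{thm:lower}. For sufficiency, Theorem~\ref{thm:main} handles the case $h=n^{o(1)}$. It remains to show that arbitrary populations of size $s$ can be learned from $\exp(\mathrm{poly}(s,\log n))$ traces.

The main theorem of \cite{BVW26} states that there is a constant $c$ such that, for every retention probability $p>0$, any $n$-bit string can be reconstructed with probability $2/3$ from $N_p=\exp(p^{-7/3}\log^cn)$ traces of the deletion channel. Consequently, for any $x\ne x'$ there is an event $A_{x,x'}$ whose probabilities under traces of $x$ and of $x'$ differ by at least $1/(3N_p)$.

Choose $p$ so that $(1-p)^{2s}=q$; then $p\ge(1-q)/(2s)$. As in \cite{BVW26}, one trace can be used to simulate $2s$ independent traces of the same source at retention probability $p$. Each bit of the given trace is sent to a $p$-biased random subset of the $2s$ copies, conditioned on the subset being nonempty.

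Given $U$ and $x\in U$, assign a different copy $\by^{x'}$ to each $x'\in U\setminus\{x\}$. Let $F_{U,x}$ be the expectation, over the randomness of the simulation, of
\[
\prod_{x'\in U\setminus\{x\}}\frac{\one[\by^{x'}\in A_{x,x'}]-\Pr_{x'}[A_{x,x'}]}{\Pr_x[A_{x,x'}]-\Pr_{x'}[A_{x,x'}]}.
\]
This function satisfies \eqref{eq:iso} with no error, and it is bounded by $(3N_p)^{2s}=\exp(O(s^{10/3}\log^cn))$. Lemma~\ref{lem:learn} completes the proof.
\end{proof}

\begin{thebibliography}{CDLSS21}

\bibitem[BCFSS19]{BCFSS19}
F.~Ban, X.~Chen, A.~Freilich, R.~A.~Servedio, and S.~Sinha.
Beyond trace reconstruction: Population recovery from the deletion channel.
In \emph{FOCS}, 2019. arXiv:1904.05532.

\bibitem[BCSS19]{BCSS19}
F.~Ban, X.~Chen, R.~A.~Servedio, and S.~Sinha.
Efficient average-case population recovery in the presence of insertions and deletions.
In \emph{APPROX/RANDOM}, 2019. arXiv:1907.05964.

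\bibitem[BKKM04]{BKKM04}
T.~Batu, S.~Kannan, S.~Khanna, and A.~McGregor.
Reconstructing strings from random traces.
In \emph{SODA}, 2004.

\bibitem[BVW26]{BVW26}
A.~Burudgunte, P.~Valiant, and H.~Wang.
Quasipolynomial trace reconstruction.
arXiv:2607.04073, 2026.

\bibitem[CDLSS21]{CDLSS21}
X.~Chen, A.~De, C.~H.~Lee, R.~A.~Servedio, and S.~Sinha.
Polynomial-time trace reconstruction in the smoothed complexity model.
In \emph{SODA}, 2021. arXiv:2008.12386.

\bibitem[Cha21]{Cha21}
Z.~Chase.
Separating words and trace reconstruction.
In \emph{STOC}, 2021.

\bibitem[DOS17]{DOS17}
A.~De, R.~O'Donnell, and R.~A.~Servedio.
Optimal mean-based algorithms for trace reconstruction.
In \emph{STOC}, 2017.

\bibitem[DRWY12]{DRWY12}
Z.~Dvir, A.~Rao, A.~Wigderson, and A.~Yehudayoff.
Restriction access.
In \emph{ITCS}, 2012.

\bibitem[HPP18]{HPP18}
N.~Holden, R.~Pemantle, and Y.~Peres.
Subpolynomial trace reconstruction for random strings and arbitrary deletion probability.
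In \emph{COLT}, 2018. Full version with A.~Zhai, arXiv:1801.04783.

\bibitem[MS13]{MS13}
A.~Moitra and M.~Saks.
A polynomial time algorithm for lossy population recovery.
In \emph{FOCS}, 2013.

\bibitem[Nar21]{Nar21}
S.~Narayanan.
Improved algorithms for population recovery from the deletion channel.
In \emph{SODA}, 2021. arXiv:2004.06828.

\bibitem[NP17]{NP17}
F.~Nazarov and Y.~Peres.
Trace reconstruction with $\exp(O(n^{1/3}))$ samples.
In \emph{STOC}, 2017.

\bibitem[OAI26a]{OAI26a}
OpenAI.
A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[OAI26b]{OAI26b}
OpenAI.
Uniform quasipolynomial-time trace reconstruction.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[OAI26c]{OAI26c}
OpenAI.
Quantitative lower bounds for trace reconstruction.
Preprint, \texttt{github.com/openai/math}, 2026.

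\bibitem[PZ17]{PZ17}
Y.~Peres and A.~Zhai.
Average-case reconstruction for the deletion channel: Subpolynomially many traces suffice.
In \emph{FOCS}, 2017.

\bibitem[Thu12]{Thu12}
A.~Thue.
\"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I, Mat.-Nat. Kl.}, 1:1--67, 1912.

\bibitem[Vis91]{Vis91}
U.~Vishkin.
Deterministic sampling---a new technique for fast pattern matching.
\emph{SIAM Journal on Computing}, 20(1):22--40, 1991.

\bibitem[WY16]{WY16}
A.~Wigderson and A.~Yehudayoff.
Population recovery and partial identification.
\emph{Machine Learning}, 102(1):29--56, 2016.

\end{thebibliography}

\appendix

\section{Deferred proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Let $\gamma=1/(3000hM)$. We first write $K$ as an approximate mixture of exponentials $e^{-\xi g}$ with $\re(1/\xi)\ge\gamma$. We then move each such exponential into $\Omega_\rho$ by a formula of Carleman type.

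\medskip
\noindent{\bf Step 1: Fourier inversion.}
We claim that there is a complex measure $\nu$ of total variation at most $5$, supported on $\{\xi:\re(1/\xi)\ge\gamma\}$, such that
\begin{equation}\label{eq:nu}
\Big|K(g)-\int e^{-\xi g}\,d\nu(\xi)\Big|\le6e^{-M}\qquad\text{for all integers }g\ge0.
\end{equation}
We take $\xi=\lambda+i\omega$ with $0<\lambda\le1$ fixed, so that $\re(1/\xi)=1/(\lambda+\omega^2/\lambda)$.

If $K=\delta_a$, let $\lambda=1/L_0$ and use the exact formula
\[
\delta_a(g)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\xi a}\,e^{-\xi g}\,d\omega.
\]
The total variation is $e^{\lambda a}\le e$, and $\lambda+\omega^2/\lambda\le1+\pi^2L_0\le1/\gamma$.

If $K=K_{L,a}$, let $\lambda=1/L$ and $\theta^2=L/h$. The kernel differs from the untruncated Gaussian $e^{-(g-a)^2/(2\theta^2)}$ by at most $e^{-M}$, and
\[
e^{-(g-a)^2/(2\theta^2)}=\frac{\theta}{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{\theta^2\xi^2/2+\xi a}\,e^{-\xi g}\,d\omega.
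\]
Here $|e^{\theta^2\xi^2/2+\xi a}|\le e^{3/2}e^{-\theta^2\omega^2/2}\le5e^{-\theta^2\omega^2/2}$ and $|e^{-\xi g}|\le1$. Discarding the range $|\omega|>\sqrt{2M}/\theta$ therefore changes the right side by at most $5e^{-M}$. On the remaining range the total variation is at most $5$, and $\lambda+\omega^2/\lambda\le1+2hM\le1/\gamma$. This proves \eqref{eq:nu}.

\medskip
\noindent{\bf Step 2: Analytic continuation.}
Fix $\xi$ such that $u=1/\xi$ has $\re u\ge\gamma$, and let $m=(2/\gamma)(M+\ln(1/\gamma))$. Since $h\le n+1$ and $M\ge\ln n$, we have $m=O(hM^2)$. For $g\ge0$ consider
\[
H(w)=e^{-g/(u+w)}\cdot\frac{e^{mw}}{1+w}
\]
on the strip $-\gamma/2\le\re w\le1/\rho$. In this strip $\re(u+w)>0$, so $H$ is holomorphic and its first factor has modulus at most $1$. Moreover $H(w)/w=O(|w|^{-2})$ as $|w|\to\infty$ in the strip. Cauchy's formula gives
\[
e^{-\xi g}=H(0)=\frac1{2\pi i}\int_{\re w=1/\rho}\frac{H(w)}{w}\,dw-\frac1{2\pi i}\int_{\re w=-\gamma/2}\frac{H(w)}{w}\,dw.
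\]

On the left line write $w=-\gamma/2+iy$. Then $|w|\,|1+w|\ge\gamma(1/4+y^2)$, so the second term has modulus at most $e^{-m\gamma/2}/\gamma=e^{-M}$.

On the right line $\re(u+w)\ge1/\rho$, so $\zeta=1/(u+w)$ lies in $\Omega_\rho$. Writing $w=1/\rho+iy$, we have $|w|\,|1+w|\ge1+y^2$. The first term therefore equals $\int e^{-\zeta g}\,d\mu_\xi(\zeta)$ for a measure $\mu_\xi$ on $\Omega_\rho$ that does not depend on $g$ and has total variation at most $e^{m/\rho}$.

Finally let $\mu=\int\mu_\xi\,d\nu(\xi)$. Its total variation is at most $5e^{m/\rho}=\exp(O(hM^2/\rho))$. By \eqref{eq:nu} it approximates $K$ to within $6e^{-M}+5e^{-M}=11e^{-M}$. \qed

\end{document}
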